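\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Con}[Th]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\fS}{\mathfrak S}

\begin{document}

\title[Caputo's conjecture with nested shuffles]
{Caputo's spectral gap conjecture for transpositions combined with nested shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caputo conjectured that a deck of cards whose blocks of positions are reshuffled
at arbitrary rates has the same spectral gap as a single card. We do not settle
the full conjecture. We prove it, for every deck size and all rates, when each
block is either a pair or an initial segment of the deck with at most one
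position deleted. Arbitrary blocks among the first five positions may be added,
and there is a version with a common core. The proof alternates between the
removal of long blocks and the elimination of a vertex. The same recursion gives
a comparison inequality that contains both Aldous' spectral gap identity and the
moving particle lemma. An example shows that vertex elimination fails for
general hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A basic question about a shuffling scheme is whether the whole deck relaxes as
fast as one of its cards. For transpositions the answer is yes, whatever the
rates. This paper concerns schemes that also move many cards at once. We first
fix the setting.

\subsection{Block shuffles}
Let $V=[n]=\{1,\dots,n\}$, $n\geq2$, be the set of positions. A \emph{block} is
a subset $B\subset V$ with $|B|\geq2$. A \emph{weighted hypergraph} $w$ assigns
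a number $w_B\geq0$ to each block. In the \emph{block shuffle}, the cards in $B$
are rearranged uniformly at random at rate $w_B$.

Write $\fS_B\subset\fS_n$ for the group of permutations supported in $B$. The
generator of the block shuffle is $-H(w)$, where
\[
H(w)=\sum_B w_B\,(1-E_B),\qquad E_B=\frac1{|B|!}\sum_{\pi\in\fS_B}\pi .
\]
We regard these as elements of the group algebra. In any orthogonal
representation, $E_B$ is the orthogonal projection onto the $\fS_B$-invariant
vectors. We write $X\succeq Y$ if $X-Y$ is positive semidefinite in every such
representation. An inequality of this kind in $\R[\fS_{n-1}]$ remains valid in
$\R[\fS_n]$, by restriction of representations.

For a partition $\sigma=(\sigma_1\geq\sigma_2\geq\dots)$ of $n$, let $S^\sigma$
be the corresponding irreducible representation. Let $\gamma_\sigma(w)$ be the
least eigenvalue of $H(w)$ on $S^\sigma$. The spectral gap of the block shuffle
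is
\[
\gap(w)=\min_{\sigma\neq(n)}\gamma_\sigma(w).
\]
We allow disconnected hypergraphs, for which the gap is zero.

\subsection{The motion of one card}
For $g:V\to\R$ let $\bar g_B$ be the mean of $g$ over $B$, and put
\[
\Var_B(g)=\sum_{y\in B}(g(y)-\bar g_B)^2,\qquad
Q_w(g)=\sum_Bw_B\Var_B(g).
\]
Then $Q_w$ is the quadratic form of $H(w)$ on $\R^V$. It is the Dirichlet form
of the random walk performed by one card, whose spectral gap is
\[
\lambda(w)=\min_{g\text{ nonconstant}}\frac{Q_w(g)}{\Var_V(g)}
=\gamma_{(n-1,1)}(w).
\]
In particular $\gap(w)\leq\lambda(w)$. We will often use that
\begin{equation}\label{mono}
\Var_A(g)\leq\Var_B(g)\qquad\text{for }A\subset B,
\end{equation}
which follows from $\Var_B(g)=\min_{t\in\R}\sum_{y\in B}(g(y)-t)^2$.

\begin{Con}[Caputo]\label{conj}
Every weighted hypergraph satisfies $\gap(w)=\lambda(w)$.
\end{Con}

\subsection{Main results}
Call a block \emph{almost initial} if it has the form $[m]$ or
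$[m]\setminus\{a\}$ for some $m$ and some $a\leq m$.

\begin{Th}\label{main}
Suppose that each block of positive weight is a pair, or is almost initial, or
is contained in $[5]$. Then $\gap(w)=\lambda(w)$.
\end{Th}

There is no restriction on $n$ or on the weights, and the positions may be
numbered in any way. For example, the conjecture holds for an arbitrary weighted
graph together with an arbitrary chain $B_1\subset B_2\subset\dots\subset B_r$
of blocks. The edges may lie inside these blocks or cross their boundaries. The
theorem also covers all hypergraphs on at most five vertices.

We prove a more general statement. Fix an integer $z\geq0$, and let $Z=[z]$, with
$[0]=\emptyset$. Call a block $B$ \emph{$z$-admissible} if at least one of the
following holds:
\begin{enumerate}[(a)]
\item $B$ is almost initial;
\item $B\subset[5]$;
\item $B\subset Z$ and $|B|=2$;
\item $B\supset Z$ and $|B\setminus Z|\leq2$.
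\end{enumerate}

\begin{Th}\label{core}
If all blocks of positive weight are $z$-admissible for the same $z$, then
$\gap(w)=\lambda(w)$.
\end{Th}

Theorem \ref{main} is the case $z=n$. These results fall short of Conjecture
\ref{conj}. They do not cover, for instance, an arbitrary family of triples, or
an arbitrary graph together with an arbitrary family of blocks of size $n-2$.

When all blocks are pairs, Conjecture \ref{conj} is Aldous' spectral gap
conjecture. It was proved by Caputo, Liggett and Richthammer \cite{CLR} by
eliminating one vertex at a time. This recursion was used for trees by Handjani
and Jungreis \cite{HJ}, and its general form was found independently by Dieker
\cite{Dieker}. The hypergraph conjecture is stated in \cite{Cesi,BC,AKP}; see
\cite{CQS} for a recent account of its status and of its analogues for other
exchange models. Bristiel and Caputo \cite{BC} proved it when $w_B$ depends only
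on $|B|$.

The closest earlier work is that of Alon, Kozma and Puder \cite{AKP}. They proved
the conjecture when all blocks are of type (d), when all blocks have at least
$n-1$ elements, and for certain trees of blocks. Both steps of our recursion
come from \cite{CLR} and \cite{AKP}, and we prove no new octopus inequality.
What we add is that the two steps can be interleaved. A block that is too short
to be discarded at the start becomes long once enough vertices have been
eliminated. This is what allows blocks of all sizes to be mixed with an
arbitrary graph.

Section \ref{recu} describes the two steps and proves Theorem \ref{core},
assuming the case $n\leq5$. That case is treated in Section \ref{small}.
Section \ref{further} contains two further consequences and an example showing
the limits of the method.

\section{A recursion with two steps}\label{recu}

\noindent
We use the following standard facts about $\fS_n$; see \cite{Sagan}. The
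restriction of $S^\sigma$ to $\fS_{n-1}$ is the direct sum of the $S^{\sigma'}$,
where $\sigma'$ is obtained from $\sigma$ by removing one box. By iteration,
$S^\sigma$ contains a nonzero $\fS_B$-invariant vector only if
$|B|\leq\sigma_1$.

\subsection{Removing long blocks}
A block longer than the first row of $\sigma$ contributes its full weight to
$\gamma_\sigma$, and at most its full weight to $\lambda$.

\begin{Le}\label{long}
Let $w^\circ$ be obtained from $w$ by setting to zero the weights of some blocks
$B$ with $|B|>\sigma_1$. Then
\[
\gamma_\sigma(w)-\lambda(w)\ \geq\ \gamma_\sigma(w^\circ)-\lambda(w^\circ).
\]
\end{Le}

\proof
Let $u$ be the total weight removed. Each removed block has $E_B=0$ on
$S^\sigma$, so $\gamma_\sigma(w)=\gamma_\sigma(w^\circ)+u$. By \eqref{mono} we
have $Q_w\leq Q_{w^\circ}+u\Var_V$, so $\lambda(w)\leq\lambda(w^\circ)+u$.
\qed

\subsection{Eliminating a vertex}
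Put $\alpha_A=|A|(1-E_A)$, with $\alpha_A=0$ if $|A|\leq1$. The quadratic form
of $\alpha_A$ on $\R^V$ is
\begin{equation}\label{alpha}
|A|\Var_A(g)=\sum_{\{y,y'\}\subset A}(g(y)-g(y'))^2 .
\end{equation}
We need the following published inequality.

\begin{Th}[{\cite[Theorem 1.8]{AKP}}]\label{octopus}
Let $x\in V$ and $A_0\subset V\setminus\{x\}$. For $1\leq i\leq t$ let
$A_i=A_0\cup\{y_i\}$, where $y_1,\dots,y_t$ are distinct points outside
$A_0\cup\{x\}$. Let $c_0,\dots,c_t\geq0$ and $c=\sum_{i=0}^tc_i|A_i|$. Then
\[
c\sum_{i=0}^tc_i\big(\alpha_{A_i\cup\{x\}}-\alpha_{A_i}\big)\ \succeq\ M,
\]
where
\[
M=\sum_{i=0}^tc_i^2\,\alpha_{A_i}
+\sum_{0\leq i<j\leq t}c_ic_j\big(\alpha_{A_i\cup A_j}+\alpha_{A_0}\big).
\]
\end{Th}

For $A_0=\emptyset$ this is the octopus inequality \cite[Theorem 2.3]{CLR}. That
case suffices for Theorem \ref{main}. For nonempty $A_0$ the proof in \cite{AKP}
is partly computer assisted.

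The next proposition is the reduction step of \cite{CLR,AKP}. We record it in a
form that puts no condition on the blocks avoiding the eliminated vertex.

\begin{Pro}\label{elim}
Let $n\geq3$ and $A_0\subset[n-1]$. Suppose that some block of positive weight
contains $n$, and that each such block has the form $A_0\cup\{n\}$ or
$A_0\cup\{y,n\}$. Then there is a weighted hypergraph $w'$ on $[n-1]$ with the
following properties.
\begin{enumerate}[(i)]
\item If $w'_B>0$, then either $w_B>0$, or $B\supset A_0$ and
$|B\setminus A_0|\leq2$.
\item $H(w)\succeq H(w')$.
\item Each $g:[n-1]\to\R$ has an extension $\hat g$ to $[n]$ with
$Q_w(\hat g)=Q_{w'}(g)$.
\item $\lambda(w')\geq\lambda(w)$.
\end{enumerate}
\end{Pro}

\proof
Let $y_1,\dots,y_t$ list $[n-1]\setminus A_0$, and let $A_i=A_0\cup\{y_i\}$. Put
$c_i=w_{A_i\cup\{n\}}/(|A_i|+1)$ for $0\leq i\leq t$, with $c_0=0$ if $A_0$ is
empty. Let $c$ and $M$ be as in Theorem \ref{octopus}, with $x=n$. By assumption
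$c>0$. We have
\[
H(w)=\sum_{B\not\ni n}w_B(1-E_B)+\sum_ic_i\,\alpha_{A_i\cup\{n\}} .
\]
Define $w'$ by collecting the coefficients of the terms $1-E_B$ in
\[
H(w')=\sum_{B\not\ni n}w_B(1-E_B)+\sum_ic_i\,\alpha_{A_i}+\frac1cM .
\]
These coefficients are nonnegative, and (i) holds by inspection. Property (ii)
is Theorem \ref{octopus}.

For $y\in[n-1]$ set $\kappa_y=\sum_{i:\,y\in A_i}c_i$, so that
$\sum_y\kappa_y=c$. By \eqref{alpha}, the quadratic form of
$\sum_ic_i(\alpha_{A_i\cup\{n\}}-\alpha_{A_i})$ on $\R^V$ is
$\sum_y\kappa_y(g(n)-g(y))^2$.

Next, for distinct $y,y'\in[n-1]$ and $i<j$,
\[
\mathbf 1_{\{y,y'\}\subset A_i\cup A_j}+\mathbf 1_{\{y,y'\}\subset A_0}
=\mathbf 1_{y\in A_i}\mathbf 1_{y'\in A_j}+\mathbf 1_{y\in A_j}\mathbf 1_{y'\in A_i}.
\]
Indeed, both sides equal $2$ if $y,y'\in A_0$, and they vanish unless
$y,y'\in A_i\cup A_j$. In the remaining cases both equal $1$, because
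$A_i\setminus A_0$ and $A_j\setminus A_0$ are disjoint and have at most one
element each. It follows that the quadratic form of $M$ is
$\sum_{y<y'}\kappa_y\kappa_{y'}(g(y)-g(y'))^2$. Hence, for every $g:V\to\R$,
\begin{align*}
Q_w(g)-Q_{w'}(g|_{[n-1]})
&=\sum_y\kappa_y(g(n)-g(y))^2
-\frac1c\sum_{y<y'}\kappa_y\kappa_{y'}(g(y)-g(y'))^2\\
&=c\Big(g(n)-\frac1c\sum_y\kappa_yg(y)\Big)^2 .
\end{align*}
The choice $\hat g(n)=c^{-1}\sum_y\kappa_yg(y)$ proves (iii). Finally, by
\eqref{mono},
\[
Q_{w'}(g)=Q_w(\hat g)\geq\lambda(w)\Var_{[n]}(\hat g)
\geq\lambda(w)\Var_{[n-1]}(g),
\]
which is (iv).
\qed

\subsection{Proof of Theorem \ref{core}}
Fix $z$. Admissibility of a block does not depend on $n$, so we may use induction
on $n$, allowing $n<z$. The cases $n\leq5$ are covered by Proposition \ref{five}
below.

Let $n\geq6$. We must show that $\gamma_\sigma(w)\geq\lambda(w)$ for all $\sigma$
other than $(n)$ and $(n-1,1)$. Such a partition has $\sigma_1\leq n-2$. Remove
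from $w$ all blocks with at least $n-1$ elements, and call the result $w^\circ$.
By Lemma \ref{long} it is enough to prove that
\begin{equation}\label{goal}
\gamma_\sigma(w^\circ)\geq\lambda(w^\circ).
\end{equation}
If no block of $w^\circ$ contains $n$, then $\lambda(w^\circ)=0$, as the
indicator of $n$ shows, and \eqref{goal} holds.

Otherwise, consider a block $B\ni n$ with $w^\circ_B>0$. It is not of type (b),
since $n\geq6$. It is not of type (a), since an almost initial block containing
$n$ has at least $n-1$ elements. There are two cases.

\smallskip
\emph{Case $n\leq z$.} Here $B$ cannot be of type (d), as this would force
$B=[n]$. So $B$ is a pair, and Proposition \ref{elim} applies to $w^\circ$ with
$A_0=\emptyset$. The new blocks are pairs in $[n-1]\subset Z$, which are of type
(c).

\smallskip
\emph{Case $n>z$.} Here $B$ is not contained in $Z$, so it is of type (d).
Proposition \ref{elim} applies to $w^\circ$ with $A_0=Z$. The new blocks are
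again of type (d).

\smallskip
In both cases we obtain a hypergraph $w'$ on $[n-1]$ whose blocks of positive
weight are $z$-admissible. By induction, $\gap(w')=\lambda(w')$. Since
$\sigma_1\leq n-2$, the restriction of $S^\sigma$ to $\fS_{n-1}$ does not contain
the trivial representation. Parts (ii) and (iv) of Proposition \ref{elim} now
give
\[
\gamma_\sigma(w^\circ)\geq\gap(w')=\lambda(w')\geq\lambda(w^\circ).
\]
This is \eqref{goal}.
\qed

\section{Decks of at most five cards}\label{small}

\noindent
We start with two observations that hold for every $n$.

\begin{Le}\label{hook}
For every weighted hypergraph and every $1\leq k\leq n-1$,
\[
\gamma_{(n-k,1^k)}(w)\geq\lambda(w).
\]
\end{Le}

\proof
Let $U\subset\R^V$ be the space of functions with sum zero. Recall that
$S^{(n-k,1^k)}\cong\Lambda^kU$. For a symmetric operator $T$ on $U$, let
$T^{[k]}$ be the operator on $\Lambda^kU$ given by
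\[
T^{[k]}(u_1\wedge\dots\wedge u_k)
=\sum_iu_1\wedge\dots\wedge Tu_i\wedge\dots\wedge u_k .
\]
Its eigenvalues are the sums of $k$ eigenvalues of $T$ with distinct indices.

Let $U_B\subset U$ consist of the functions supported in $B$, and let $P_B$ be
the orthogonal projection onto $U_B$. The group $\fS_B$ acts trivially on
$U_B^\perp$, and
\[
\Lambda^kU=\bigoplus_{j}\Lambda^jU_B\otimes\Lambda^{k-j}U_B^\perp .
\]
For $1\leq j\leq|B|-1$, the space $\Lambda^jU_B$ is a nontrivial irreducible
representation of $\fS_B$. Thus $1-E_B$ acts on the $j$th summand as $0$ if $j=0$
and as $1$ otherwise. On the same summand $P_B^{[k]}$ acts as $j\leq k$.
Therefore $1-E_B\geq k^{-1}P_B^{[k]}$ on $\Lambda^kU$, and
\[
H(w)\geq\frac1k\Big(\sum_Bw_BP_B\Big)^{[k]}\qquad\text{on }\Lambda^kU .
\]
The operator $\sum_Bw_BP_B$ has quadratic form $Q_w$, so its eigenvalues on $U$
are at least $\lambda(w)$. The claim follows.
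\qed

\begin{Le}\label{triple}
Let $\tilde w$ be obtained from $w$ by removing every triple $B$ and adding
$2w_B/3$ to the weight of each pair in $B$. If $\sigma$ has at most two rows,
then $H(\tilde w)=H(w)$ on $S^\sigma$. In particular
$\lambda(\tilde w)=\lambda(w)$.
\end{Le}

\proof
Let $|B|=3$. The element $\frac23\sum_{e\subset B,\,|e|=2}(1-E_e)$ is central in
$\R[\fS_B]$. It acts as $0$, $1$ and $2$ on the trivial, the two-dimensional and
the sign representation, respectively. The element $1-E_B$ acts as $0$, $1$ and
$1$. By the branching rule, the sign representation of $\fS_B$ does not occur in
$S^\sigma$.
\qed

\begin{Pro}\label{five}
Conjecture \ref{conj} holds for $n\leq5$.
\end{Pro}

\proof
By Lemma \ref{hook} only the partitions $(2,2)$, $(2,2,1)$ and $(3,2)$ need to be
considered. For the first two, Lemma \ref{long} lets us remove all blocks with at
least three elements. For $(3,2)$, it lets us remove all blocks with at least
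four elements, and Lemma \ref{triple} then replaces the triples by pairs. In each
case we are left with a hypergraph $w$ supported on pairs. For such a hypergraph
$\gap(w)=\lambda(w)$ by \cite[Theorem 1.1]{CLR}.
\qed

\section{Further consequences and a limitation}\label{further}

\subsection{Exclusion processes}
Suppose that $k$ cards are black and $n-k$ are white, with $1\leq k\leq n-1$, and
that we record only the colours. The block shuffle then becomes an exclusion
process. The functions on its state space decompose as
$\bigoplus_{j=0}^{\min(k,n-k)}S^{(n-j,j)}$. Lemma \ref{triple} and Theorem
\ref{main} therefore give the following.

\begin{Th}
Suppose that each block of positive weight has at most three elements, or is
almost initial, or is contained in $[5]$. Then the exclusion process has spectral
gap $\lambda(w)$ for every $1\leq k\leq n-1$.
\end{Th}

\subsection{Comparison with nested shuffles}
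The recursion also works when the initial segments carry negative weights. It
then shows that a family of operator inequalities can be tested on one card.

\begin{Th}\label{compare}
Let $w$ be supported on pairs, and let $b_2,\dots,b_n\geq0$. Then
\begin{equation}\label{op}
H(w)\succeq\sum_{m=2}^nb_m\,(1-E_{[m]})
\end{equation}
if and only if
\begin{equation}\label{one}
Q_w(g)\geq\sum_{m=2}^nb_m\Var_{[m]}(g)\qquad\text{for all }g:V\to\R .
\end{equation}
\end{Th}

With only $b_n$ nonzero this is Aldous' identity. With only $b_2$ nonzero it is
the moving particle lemma of Chen \cite{Chen}. The theorem says that the
inequalities for all initial segments can be imposed together, at no loss
compared with one card.

\proof
Inequality \eqref{one} is the restriction of \eqref{op} to $\R^V$, that is, to
the partitions $(n)$ and $(n-1,1)$. This proves one implication, and also the
converse for $n=2$.

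Let $n\geq3$ and assume \eqref{one}. Take $w'$ from Proposition \ref{elim} with
$A_0=\emptyset$. If no pair of positive weight contains $n$, take instead the
restriction of $w$ to $[n-1]$; properties (ii) and (iii) still hold. In either
case $w'$ is supported on pairs. Put $b'_{n-1}=b_{n-1}+b_n$ and $b'_m=b_m$ for
$m<n-1$. By (iii), \eqref{one} and \eqref{mono},
\[
Q_{w'}(g)=Q_w(\hat g)\geq\sum_{m=2}^{n-1}b'_m\Var_{[m]}(g)
\qquad\text{for all }g:[n-1]\to\R .
\]
By (ii) and induction,
\[
H(w)\succeq H(w')\succeq\sum_{m=2}^{n-1}b'_m\,(1-E_{[m]}).
\]
If $\sigma_1\leq n-2$, then $E_{[n]}=E_{[n-1]}=0$ on $S^\sigma$. On such a
representation the last sum equals the right side of \eqref{op}. The two
remaining partitions are covered by \eqref{one}.
\qed

\subsection{Why vertex elimination does not prove the conjecture}
Alon, Kozma and Puder \cite{AKP} give examples showing the limits of their
inequalities. The following example shows that no other choice of reduced
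hypergraph can replace Proposition \ref{elim} in general, whichever vertex one
tries to eliminate.

Let $n\geq4$ be even, and fix a perfect matching of $V$. Let $v$ be a weighted
hypergraph whose blocks of positive weight cover $V$, each of them being a union
of at least two matched pairs. Let $w$ be obtained from $v$ by giving weight $s$
to every matched pair.

\begin{Pro}
If $s$ is large enough, there are no vertex $x$ and weighted hypergraph $w'$ on
$V\setminus\{x\}$ satisfying both of the following:
\begin{enumerate}[(1)]
\item $H(w)\succeq H(w')$;
\item every $g:V\setminus\{x\}\to\R$ has an extension $\hat g$ to $V$ with
$Q_w(\hat g)\leq Q_{w'}(g)$.
\end{enumerate}
\end{Pro}

\proof
Suppose that $x$ and $w'$ satisfy (1) and (2). Let $y$ be the partner of $x$.
Consider the representation on functions of two-element subsets of $V$, and let
$f$ be the indicator of $\{x,y\}$. Each matched pair leaves $f$ invariant, and
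each block of $v$ contains both of $x,y$ or neither. Hence
\[
\langle f,H(w)f\rangle=\sum_{B\ni x}v_B\Big(1-\frac2{|B|(|B|-1)}\Big).
\]
The blocks of $w'$ avoid $x$, so
\[
\langle f,H(w')f\rangle=\sum_{B\ni y}w'_B\Big(1-\frac1{|B|}\Big)
=Q_{w'}(\mathbf 1_y).
\]
By (1) and (2),
\[
\sum_{B\ni x}v_B\Big(1-\frac2{|B|(|B|-1)}\Big)\ \geq\
\min_{h\in\R}\Big[\frac s2(h-1)^2+Q_v(\mathbf 1_y+h\mathbf 1_x)\Big].
\]
As $s\to\infty$, the right side tends to
\[
Q_v(\mathbf 1_{\{x,y\}})=\sum_{B\ni x}v_B\Big(2-\frac4{|B|}\Big).
\]
Every block of $v$ has $|B|\geq4$, so $2-4/|B|\geq1$. The limit is therefore
strictly larger than the left side. There are finitely many vertices, so one
large value of $s$ gives a contradiction for all of them.
\qed

\medskip

The obstruction comes from a heavily weighted pair lying inside a larger block.
Theorem \ref{main} permits such pairs. It avoids the obstruction because every
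larger block containing a vertex is removed, by Lemma \ref{long}, before that
vertex is eliminated.

\end{document}
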